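\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title{\bf On the location of non-vanishing elements in a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An element of a finite group $G$ is \emph{non-vanishing} if no irreducible character of $G$ takes the value zero on it. We prove that such an element $x$ always lies in the layer of $G$ modulo the Fitting subgroup $F(G)$, and that $x^6\in F(G)$. Hence $x$ belongs to the second term of the generalised Fitting series. Both bounds are best possible. As a consequence, we strengthen a theorem of Felipe, Grittini and Sotomayor on normal Sylow subgroups.
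\end{abstract}

\section{Introduction}

Every group in this paper is finite. An element $x$ of a group $G$ is \emph{non-vanishing in} $G$ if $\chi(x)\neq0$ for all $\chi\in\Irr(G)$. I.M. Isaacs, G. Navarro and T.R. Wolf conjectured in \cite{INW} that the non-vanishing elements of a soluble group lie in its Fitting subgroup $F(G)$. This has recently been proved by Q. Yan and J. Zhang \cite{YZ} and, independently, by D. Rossi \cite{Ros}.

Solubility cannot simply be dropped, as $A_7$ has non-vanishing elements of orders $2$, $3$ and $6$. For arbitrary groups, S. Dolfi et al.\ showed in \cite{DNPST} that a non-vanishing element of order coprime to $6$ lies in $F(G)$. In another direction, M.J. Felipe, N. Grittini and V. Sotomayor proved that a normal subgroup $N$ of $G$ has a normal Sylow $p$-subgroup whenever all the $p$-elements of $N$ are non-vanishing in $G$ \cite[Theorem A]{FGS}; the case $N=G$ is in \cite{DPSS}. The first result leaves out the primes $2$ and $3$, and the second needs information on every $p$-element of $N$. Our main theorem concerns a single element, of any order, in any group. Recall that the layer $E(G)$ is the product of the subnormal quasisimple subgroups of $G$.

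\begin{mainthm}\label{A}
Let $x$ be a non-vanishing element of a group $G$. Then
\[ xF(G)\in E(G/F(G))\qquad\text{and}\qquad x^6\in F(G). \]
In particular, $x$ lies in the second term of the generalised Fitting series of $G$.
\end{mainthm}

The group $A_7$ shows that the exponent $6$ is optimal. The second term cannot be replaced by the first, since $2^{11}{:}M_{24}$ has non-vanishing elements outside its generalised Fitting subgroup (see \cite{DNPST}).

We deduce Theorem \ref{A} from a more precise statement about the $p$-part $x_p$ of $x$.

\begin{mainthm}\label{B}
Let $x$ be a non-vanishing element of a group $G$, let $p$ be a prime, and let $N$ be the normal closure of $x_p$ in $G$. Then $x_p^{\,p}\in O_p(N)$, and $N/O_p(N)$ is a (possibly trivial) central product of quasisimple groups. Their simple quotients are alternating groups, $M_{22}$ or $M_{24}$ if $p=2$, and alternating groups if $p=3$. If $p\geq5$, then $N=O_p(N)$.
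\end{mainthm}

This gives the following extension of \cite[Theorem A]{FGS}.

\begin{maincor}\label{Cor}
Let $N$ be a subnormal subgroup of a group $G$, and let $P$ be a Sylow $p$-subgroup of $N$.

\emph{(1)} If $P$ is generated by elements that are non-vanishing in $G$, then $O^{p'}(N)/O_p(N)$ is a central product of quasisimple groups as in Theorem \ref{B}.

\emph{(2)} If every element of $P$ is non-vanishing in $G$, then $P$ is normal in $N$.
\end{maincor}

We do not determine which elements of the alternating groups are non-vanishing; see \cite{SZ} for that problem.

The reduction to orbits on the characters of a minimal normal subgroup comes from \cite{INW} and \cite{DNPST}. The symplectic argument in Proposition \ref{pgroup} is an adaptation of that of Yan and Zhang, and the eigenvector count in Lemma \ref{eigen} is the usual method for finding regular orbits (see \cite{FOS}). The main work is to show that $x_p$ cannot act on a chief factor, other than a $p$-group, through an alternating or Mathieu group lying above it. Regular orbits need not exist there. We construct instead characters whose inertia groups involve Young subgroups with blocks of small defect, using the fact that every integer $n\geq 0$ is a sum of three sizes of $2$-cores and of two sizes of $3$-cores. The proof depends on the classification of finite simple groups.

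\section{Preliminaries}

We write $X^\infty$ for the last term of the derived series of $X$, $X_\omega$ for a stabiliser, and $X^\Delta$ for the group induced on an invariant set $\Delta$. Our reference for blocks is \cite{Nav}, and data on small simple groups are taken from \cite{Atlas,HM,JLPW}. The \emph{natural module} of $A_n$ over $\F_r$ is $\F_r^n$ modulo the constant vectors if $r\nmid n$, and the image there of the vectors with sum zero if $r\mid n$.

We begin with the results that we quote.

\begin{theorem}\label{quoted}
\emph{(a) \cite{GO}} For $t\geq4$, every positive integer is the size of a $t$-core. The sizes of $2$-cores are the triangular numbers, and those of $3$-cores are the $a$ for which $3a+1$ is a norm from $\mathbb Z[e^{2\pi i/3}]$. A non-abelian simple group has a character of $p$-defect zero unless $p\leq3$ and it is sporadic or alternating of degree at least $7$.

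\emph{(b) \cite{Ser,Dol}} Let $X$ be a primitive permutation group not containing the alternating group, in which no subset has trivial stabiliser. If $X$ has a composition factor $A_n$ with $n=7$ or $n\geq9$, or $M_{22}$ or $M_{24}$, then $X$ is $2^4{:}A_7$, $M_{22}$, $M_{22}.2$ or $M_{24}$, of degree $16$, $22$, $22$ or $24$. Each of these has a $3$-colouring with trivial stabiliser.

\emph{(c) (Hering; see \cite[Appendix 1]{Lie})} A linear group in odd characteristic that is transitive on the non-zero vectors has no composition factor $A_7$, $L_3(4)$, $M_{22}$, $M_{23}$ or $M_{24}$.

\emph{(d) \cite[Theorem 4.2]{INW}} If $X$ acts faithfully and irreducibly on a finite vector space and $y\in F(X)$ fixes a point in each orbit, then $y^2=1$.

\emph{(e) \cite[Theorem 5.2A]{DM}} For $n\geq10$, a proper transitive subgroup of $A_n$ has index at least $\frac12\binom n{\lfloor n/2\rfloor}$.
\end{theorem}

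\begin{lemma}\label{sums}
Let $n\geq1$. Then $n$ is a sum of three triangular numbers, not all equal. It is also a sum of two sizes of $3$-cores, both even if $n$ is even. (Zero is allowed as a summand.)
\end{lemma}

\begin{proof}
By the theorem of Legendre and Gauss, $8n+3$ is a sum of three odd squares with no common factor. This gives the first claim. By Liouville's formula, the number of pairs of Eisenstein integers whose norms add up to $m$ is $12\sum d$, where $d$ runs over the divisors of $m$ prime to $3$. For $m=3n+2$ both norms are congruent to $1$ modulo $3$. If both are even, then both integers are divisible by $2$, and the formula shows that this does not account for all the pairs. So for even $n$ both norms can be taken odd.
\end{proof}

The next two lemmas are our sources of zeros.

\begin{lemma}\label{cliff}
Let $x$ be non-vanishing in $G$, and let $A\unlhd G$.

\emph{(a)} If $\theta\in\Irr(A)$, then each $\psi\in\Irr(G_\theta\mid\theta)$ is non-zero on some conjugate of $x$ lying in $G_\theta$. In particular, a conjugate of $x$ fixes $\theta$.

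\emph{(b)} Suppose that $A=A_1\times\dots\times A_m$, that $G$ permutes the factors transitively, and that $x$ acts on $A$ as the element $h=(h_1,\dots,h_m)$. Then no $\varphi\in\Irr(A_1)$ vanishes on the whole $\Aut(A_1)$-class of $h_1$.
\end{lemma}

\begin{proof}
Part (a) holds because $\psi^G$ is irreducible. If $\varphi$ contradicts (b), let $\theta\in\Irr(A)$ be a product of $G$-conjugates of $\varphi$. All conjugates of $\theta$ vanish at $h$. Write $x=hc$ with $c\in C_G(A)$. Restricting to the central product $A\langle c\rangle$, we see that every character in $\Irr(G\mid\theta)$ vanishes at $x$.
\end{proof}

\begin{lemma}\label{block}
Let $Z\leq J$ be normal subgroups of $I$ with $Z\leq Z(J)$, and let $\nu\in\Irr(Z)$ be such that its $p'$-part extends to $J$. Suppose that $J/Z=Y_1\times\dots\times Y_m$, where $I$ permutes the factors, and let $b_j$ be a $p$-block of $Y_j$. Then some $\psi\in\Irr(I\mid\nu)$ has the following property. If $\psi(g)\neq0$ and $g_p$ acts on $Y_j$ as a $p$-element $u\in Y_j$, then $u$ lies in a defect group of an $I$-conjugate of some $b_i$.
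\end{lemma}

\begin{proof}
Take the block of $J$ dominating $b=b_1\otimes\dots\otimes b_m$, and twist it by an extension of $\nu_{p'}$. The resulting block idempotent $e$, in characteristic $p$, covers $\nu$, and its support maps into that of $b$. Choose $\psi$ over a character of this block that lies over $\nu$.

Suppose that $\psi(g)\neq0$. By Brauer's second main theorem, the Brauer homomorphism for $\langle g_p\rangle$ does not annihilate the block of $\psi$. Hence it does not annihilate the sum of the $I$-conjugates of $e$, and $g_p$ centralises an element in the support of one of them. So $u$ centralises an element in the support of the corresponding block of $Y_j$, and therefore lies in one of its defect groups.
\end{proof}

We also need three facts on group actions.

\begin{lemma}\label{wreath}
Let $p\in\{2,3\}$, and let a perfect group $A$ act on $n\geq7$ points as $A_n$. If $\mu$ is a linear character of order $p$ of a point stabiliser, then the induced monomial representation has image $D\rtimes A_n$, where $D\leq C_p^n$ is the submodule of vectors with sum zero.
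\end{lemma}

\begin{proof}
As $A_{n-1}$ is perfect, the image meets the base group in a non-zero submodule. This submodule either contains $D$ or consists of the constants. In the second case the image is a perfect central extension $p.A_n$ that splits over $A_{n-1}$, and there is none. In the first case the image, being perfect, equals $(C_p\wr A_n)'=D\rtimes A_n$.
\end{proof}

\begin{lemma}\label{five}
Let $p\in\{2,3\}$, and let $g$ be an element of order $5$ normalising a $p$-group $Q$. Let $Q\langle g\rangle$ act on a finite vector space $W$ of characteristic different from $p$. If every vector is fixed by a conjugate of $g$, then $g$ acts trivially.
\end{lemma}

\begin{proof}
Otherwise $[Q,g]$ acts non-trivially. Passing to a composition factor, we may assume that the action is faithful and irreducible and that $Q=[Q,g]\neq1$. If the action is imprimitive, choose a decomposition whose summands are permuted primitively. Then $g$ fixes at most one summand, so no conjugate of $g$ fixes a vector with exactly two non-zero components.

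Hence the action is primitive. The characteristic abelian subgroups of $Q$ are cyclic, so they are centralised by $g$. Thus $Q$ is extraspecial, say of order $p^{1+2d}$, and $Q/Z(Q)$ is a Hermitian space over $\F_{p^4}$. In particular $d$ is even. Choose $e\in Q$ with $[g,e]$ non-isotropic. Then $\langle g,g^e\rangle$ contains $Z(Q)$, so $|C_W(g)|\leq|W|^{1/2}$. As $g$ has $p^{2d}$ conjugates, $|W|<p^{4d}$. But $|W|\geq(p+1)^{p^d}$, which leaves only $|W|=3^4$. There $g$ fixes no non-zero vector, a contradiction.
\end{proof}

\begin{lemma}\label{two}
Let $E\neq1$ be a normal $2$-subgroup of a primitive linear group on a finite vector space $W$. If $E$ has no regular orbit, then there are two vectors whose stabilisers in $E$ are generated by involutions $t,t'$ with $tt'=-t't$.
\end{lemma}

\begin{proof}
By P. Hall's theorem on groups whose characteristic abelian subgroups are cyclic, $E$ has a characteristic cyclic subgroup $U\geq\Phi(E)$ such that $C_E(U)$ has index at most $2$ and is the central product of $U$ with a group of order $2^{1+2d}$, extraspecial if $d>0$. Let $\F_q$ be the field spanned by $U$, so that $|W|\geq q^{2^d}$. Stabilisers of non-zero vectors meet $U$ trivially, so they are elementary abelian. Each non-central involution is conjugate to its negative, so it fixes $|W|^{1/2}$ vectors.

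There are at most $2(4^d-1)$ non-central involutions in $C_E(U)$, and at most $18$ if $(q,d)=(3,2)$. If $C_E(U)<E$, then $q\geq9$ is a square and there are at most $4^d(\sqrt q+1)$ further involutions. In all cases the total is less than $3(|W|^{1/2}+1)$. So some non-zero vector is fixed by at most two involutions, and its stabiliser has order $2$.

The involutions that generate stabilisers form a normal set and are not central. They cannot generate a cyclic group, so two of them do not commute. The dihedral group generated by these two contains the required pair.
\end{proof}

\section{Simple groups}

Let $w_p(n)$ be the least $w$ such that $n-pw$ is the size of a $p$-core. We call a pair $(S,\C)$ \emph{admissible} for $p$ in the following cases.
\begin{itemize}
\item $p=2$, $S$ is $M_{22}$ or $M_{24}$, and $\C$ is the class $2A$.
\item $p\in\{2,3\}$, $S=A_n$ with $n\geq7$ and $(p,n)\neq(2,9),(2,14)$, and $\C$ consists of the products of $k$ disjoint $p$-cycles, where $1\leq k\leq w_p(n)$.
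\end{itemize}
Let $\C^*$ consist of the identity, $\C$, and the admissible classes of $S$ with fewer than $k$ cycles. Put $c=|\C|$ and $c^*=|\C^*|$.

In the alternating case the elements of $\C$ fix at least three points, and Theorem \ref{quoted}(a) gives the following bounds.
\begin{itemize}
\item If $p=2$, then $k$ is even, and $n\in\{7,11,13,16\}$ or $n\geq18$. We have $k=2$ for $n=7,16$, $k\leq4$ for $n\leq21$, and $k\leq n/3$ for $n\geq22$.
\item If $p=3$, then either $n\in\{7,11,13,15\}$ and $k=1$, or $n\geq18$. We have $k\leq2$ for $n\leq44$, and $k\leq(n-5)/4$ for $n\geq45$. For the last bound use the $3$-cores of sizes $j^2$ and $j(j+1)$.
\end{itemize}

\begin{lemma}\label{adm}
Let $S$ be a non-abelian simple group, and let $h\in S$ with $h_p\neq1$. Suppose that no irreducible character of $S$ vanishes on the whole $\Aut(S)$-class of $h$. Then the class of $h_p$ is admissible for $p$. If $S=A_n$, then all cycles of $h$ have length at most $3$.
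\end{lemma}

\begin{proof}
There is no character of $p$-defect zero, so $p\leq3$ and $S$ is sporadic or alternating. The sporadic case is read from \cite{Atlas} (see also \cite[p.~414]{INW}).

Let $S=A_n$. If $h$ has a cycle of length $t\geq4$, then the character of $S_n$ labelled by a $t$-core vanishes at $h$. So do its constituents on $A_n$, because $t$ is not one of the diagonal hook lengths. Thus all cycles have length at most $3$, the $S_n$-class of $h$ does not split, and $h$ is non-vanishing in $S_n$. The Murnaghan--Nakayama rule now gives $k\leq w_p(n)$.

If $p=2$ and $n\in\{9,14\}$, then $w_2(n)\leq3$ and $w_3(n)=0$, so $h$ is a double transposition. By the class multiplication for transpositions, $\chi^\lambda(h)=0$ exactly when $s_1^2-3s_2+n(n-1)=0$, where $s_i$ is the sum of the $i$th powers of the contents of $\lambda$. This holds for $(5,2,2)$, where $(s_1,s_2)=(6,36)$, and for $(7,4,1,1,1)$, where $(s_1,s_2)=(14,126)$.
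\end{proof}

The next lemma is related to the results on automorphisms of odd order in \cite{DNPST}.

\begin{lemma}\label{outer}
Let $T$ be a non-abelian simple group.

\emph{(a)} If $A\leq\Out(T)$ and $1\neq\sigma\in O_p(A)$, then some $A$-orbit on $\Irr(T)$ contains no character fixed by $\sigma$.

\emph{(b)} There are three irreducible characters of $T$ of different degrees, one of them trivial, that extend to their inertia groups in $\Aut(T)$.
\end{lemma}

\begin{proof}
(a) We may assume that $\sigma$ has order $p$. Suppose that $B\unlhd\Out(T)$, that all $A$-conjugates of $\sigma$ generate the same subgroup modulo $B$, and that $\sigma$ moves a $B$-invariant class function. Then $\sigma$ and its conjugates move some $B$-orbit on $\Irr(T)$, and we are done. Every outer automorphism moves a conjugacy class \cite[Theorem C]{FS}, so $B=1$ settles the case $\langle\sigma\rangle\unlhd A$.

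We may therefore assume that $T$ has type $A_n$ ($n\geq2$), $D_n$ or $E_6$, possibly twisted, over $\F_q$. Let $O\leq\Out(T)$ be the group of diagonal automorphisms. We use Steinberg's description of the irreducible Brauer characters in the defining characteristic, all of which are $O$-invariant. Let $B_1$ be the stabiliser of the one whose highest weight is the highest root. Then $\Out(T)/B_1$ is cyclic, and $B_1/O\leq S_3$ acts on weights by diagram symmetries. If $\sigma\notin B_1$, take $B=B_1$.

If $\sigma\in B_1\setminus O$, take $B=O$. We need a $q$-restricted weight moved by $\sigma$ and trivial on the centre of the simply connected group. If that centre is trivial, a fundamental weight will do. Otherwise take $3\omega_1$ for $A_2$, $\omega_1+\omega_2+\omega_{n-2}$ for $A_n$ with $n\geq3$, $2\omega_n$ or $2\omega_n+\omega_1$ for $D_n$ with $n$ even or odd (where $\sigma$ moves node $n$), and $\omega_1+\omega_3$ for $E_6$.

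Finally let $\sigma\in O$. As $\langle\sigma\rangle$ is not normal, $T=P\Omega_{4m}^+(q)$ with $q$ odd and $O\cong C_2^2$. In the Clifford algebra on an orthonormal basis, $s=e_1\cdots e_{2m}\in\operatorname{Spin}^+_{4m}(q)$ is conjugate to $sz$ for all four central elements $z$. Hence the semisimple character of $T.O$ labelled by $s$ is fixed under multiplication by all the linear characters of $O$. Its restriction to $T$ is multiplicity-free \cite{Lus}, so $O$ permutes its four constituents regularly. Any of them lies in a suitable orbit.

(b) If $\Out(T)$ is cyclic, use the fact that an insoluble group has at least four character degrees. For $L_2(q)$ with $q$ odd, take the characters of degrees $1$, $q$ and $(q\pm1)/2$; the last has cyclic stabiliser in $\Out(T)$. The remaining groups have at least three unipotent character degrees, and unipotent characters extend to their inertia groups \cite[Theorem 2.4]{Mal}.
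\end{proof}

\begin{lemma}\label{eigen}
Let $(S,\C)$ be admissible for $p$, let $L$ be a central product of $t$ quasisimple covers of $S$, and let $U$ be an irreducible $\F_rL$-module, $r\neq p$, on which every factor acts non-trivially. Write $U=U_1\otimes\dots\otimes U_t$ over $\F_q=\operatorname{End}_L(U)$. Call $l\in L$ \emph{relevant} if its $t$ projections to $S$ lie in $\C^*$ and at least one lies in $\C$. Then some non-zero vector is not an $\F_q$-eigenvector of any relevant element, except possibly when:

\emph{(a)} $q=2$, $S=A_7$ and some $U_i$ has dimension $4$;

\emph{(b)} $t=1$ and $L$ induces a proper cover of $A_7$, or $t=1$, $p=2$ and $L$ induces $2.A_n$;

\emph{(c)} $t=1$ and $U$ is the natural module of $A_n$ or the $22$-dimensional $\F_3M_{24}$-module.
\end{lemma}

\begin{proof}
Suppose that $a\geq3$ elements of $\C$ generate $S$, and let $D=\dim_{\F_q}U$. The eigenspaces of an element of $\C$ on $U_i$ have codimension at least $\dim U_i/a$. So those of a relevant element on $U$ have codimension at least $e=\lceil D/a\rceil$. If $q=2$, there is only one eigenspace, and we may round $e$ up to an even number. In the cases below $D\geq8$, and a relevant element has fewer than $\frac98q^{D-e}$ eigenvectors. As an element and its inverse have the same eigenvectors, it suffices to prove that
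\begin{equation}\label{count}
q^e\geq\frac{9\,c_t}{8(p-1)},\qquad\text{where } c_1=c \text{ and } c_t=(c^*)^t \text{ for } t\geq2 .
\end{equation}
The inequality for $t>2$ follows from the estimates for $t=2$.

We first bound $a$ for $S=A_n$. If $k=1$, then $\lceil(n-1)/2\rceil$ elements suffice. Let $k\geq2$ and $\kappa=(p-1)k$. For $j\leq k$, a cycle of length $2(p-1)j+1$ is a product of a chain of $2j$ $p$-cycles. It is therefore a product of two elements of $\C$, obtained by taking alternate cycles and adding cycles that cancel. Two non-trivial cycles of odd length meeting in one point generate the alternating group on the union of their supports. So four elements of $\C$ give the alternating group on $4\kappa+1$ points, or on all but fewer than $2(p-1)$ points. Each further element adds $\kappa$ points, or all that remain. Hence we may take $a=\max\{5,\lceil(n-1)/\kappa\rceil\}$, and $a=4$ if $p=2$, $k=4$ and $n\in\{11,13\}$. The groups $A_7$, $M_{22}$ and $M_{23}$ are generated by three involutions \cite{MSW}, so four elements of $2A$ generate $M_{24}$.

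For $n\geq11$, non-trivial projective representations of $A_n$ have degree at least $n-2$ \cite[5.3.7]{KL}. Let $n\geq16$. If $t=1$, then outside the exceptions $D\geq\delta=n(n-5)/2$ (see \cite[Lemma 6.1]{GT} and \cite{HM}, and \cite{KT} for spin modules). If $t=2$, then $D\geq2\delta$. Let $\gamma$ be the number of $p$-cycles in $S_n$. Since $c\leq\gamma^k/k!$, inequality \eqref{count} follows from $q^{\delta/(ak)}\geq\gamma$. For $p=2$ this holds because $q\geq3$, with $ak\leq n+2$ for $n\leq21$ and $ak\leq5n/3$ for $n\geq22$. For $p=3$ it holds because $ak\leq(n+2)/2$ for $n\leq44$ and $ak\leq5n/4$ for $n\geq45$.

The remaining cases are listed below, with lower bounds for $D$ when $t=1$ taken from \cite{HM,JLPW}.
\begin{center}
\begin{tabular}{cclll}
$p$&$S$&$a$&$c$&$D$ at least\\\hline
2&$A_7$&3&105&8 (13 if $q=3$)\\
2&$A_{11}$&5, 4&990, 17325&34\\
2&$A_{13}$&6, 4&2145, 135135&53\\
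2&$M_{22}$&3&1155&10 (21 if $q\leq5$)\\
2&$M_{24}$&4&11385&22 (45 if $q=3$)\\
3&$A_7$&3&70&8 (14 if $q=2$)\\
3&$A_{11}$&5&330&16 (44 if $q=2$)\\
3&$A_{13}$&6&572&32 (64 if $q=2$)\\
3&$A_{15}$&7&910&64
\end{tabular}
\end{center}
Each row satisfies \eqref{count}. For $t=2$, use $\dim U_i\geq n-2$, $10$ and $22$ for $A_n$ ($n\geq11$), $M_{22}$ and $M_{24}$, respectively. For $A_7$, use that $\dim U_i\geq3$, with equality only if $q\geq25$, and that $\dim U_i\geq6$ for $q\in\{2,3,5\}$ outside case (a).
\end{proof}

For an admissible pair, call $Y\leq S$ \emph{good} if it has a $p$-block whose defect groups do not meet $\C$. Suppose that $\{1,\dots,n\}$ is partitioned into sets $\Gamma_i$, where $|\Gamma_i|-pw_i$ is the size of a $p$-core, $w_i\geq0$ and $\sum w_i<k$. Then $\prod\Sym(\Gamma_i)$ has a block whose defect group moves fewer than $pk$ points. So each of its normal subgroups contained in $A_n$ is good.

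\begin{lemma}\label{natural}
Let $(A_n,\C)$ be admissible for $p$, and let $r\neq p$. There is a non-zero vector $u$ in the natural module over $\F_r$, with level sets $\Gamma_i$, for which the following holds. Put $Y=A_n\cap\prod\Sym(\Gamma_i)$ if $p=2$, and $Y=\prod\Alt(\Gamma_i)$ if $p=3$. Then $Y$ is good and contains every element of $\C$ that stabilises $\langle u\rangle$. Moreover, $Y=(A_n)_u$ if $p=2$, and $Y=O^2((A_n)_u)$ if $p=3$.
\end{lemma}

\begin{proof}
We specify the sizes of the level sets and the values of $u$, whose sum must be zero if $r\mid n$. Since $n$ is not the size of a $p$-core, $u$ will not be constant. For odd $r$ the $r$ values will not all occur equally often, which gives the last assertion.

Let $p=3$. If $r=2$ or $r\nmid n$, use two level sets given by Lemma \ref{sums}. If $r\geq5$ divides $n$, write $n-2=a+b$ with $a$ and $b$ sizes of $3$-cores. If $r\nmid ab$, take sizes $(a,b,2)$ and values $(b,-a,0)$. If, say, $r\mid a$, take sizes $(a,b,1,1)$ and values $(1,0,2,-2)$. An element of $\C$ stabilising $\langle u\rangle$ permutes the level sets and fixes one of them. The others do not include three of equal size, so it fixes them all.

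Let $p=2$. An element $g\in\C\setminus Y$ stabilising $\langle u\rangle$ negates $u$ modulo constants. Its fixed points then lie in one level set $\Gamma_0$, and it interchanges the other level sets in pairs. We must exclude this.

Suppose that $n-2k$ is triangular. If $r=3$ divides $n$, then $k\geq4$, and we take sizes $(n-6,6)$ and values $(0,1)$. Otherwise take sizes $(n-4,3,1)$, with values $(0,1,-3)$ if $r\geq5$ and $(0,1,2)$ if $r=3$. Then $Y$ is good, and no pairing is possible because $|\Gamma_0|\geq3$.

Suppose that $n-2k$ is not triangular. It suffices to make all the sizes triangular: for $g$ as above we would have $n-|\Gamma_0|\leq2k\leq2w_2(n)$, forcing $|\Gamma_0|=n-2k$. If $r\nmid n$ or $r=3$, use three level sets given by Lemma \ref{sums}. When $r=3$ divides $n$, their sizes are congruent modulo $3$, because triangular numbers are $0$ or $1$ modulo $3$, so the sum is zero. If $r\geq5$ divides $n$, take sizes $(a,b,a',1,1)$, where $a,b,a'$ are triangular with sum $n-2$. If two of these, say $a$ and $b$, are congruent modulo $r$, take values $(1,-1,0,2,-2)$. Otherwise $r\geq7$, since triangular numbers are $0$, $1$ or $3$ modulo $5$. We can then order the sizes so that $r\nmid ab(a+b)$, and take values $(b,-a,0,z,-z)$ with $z\notin\{0,\pm a,\pm b\}$.
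\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

Let $x$ be non-vanishing in $G$, let $y=x_p$, and let $M$ be a minimal normal subgroup of $G$ that is not a $p$-group. If $M$ is non-abelian, let $\Omega_0$ be the set of its simple factors. If $M$ is an abelian $r$-group, write $V=\Irr(M)=\bigoplus W_i$, where $G$ permutes the $W_i$ transitively and the stabiliser of $W_i$ is primitive on it, and let $\Omega_0=\{W_i\}$. For a block system $\Omega$ of $\Omega_0$ we have $\Irr(M)=\prod_{\omega\in\Omega}\W_\omega$ in the obvious way. The \emph{support} of a character is the set of $\omega$ at which its component is non-trivial.

Suppose that $K=\langle y^G\rangle$ acts non-trivially on $\Omega_0$. In a maximal chain of block systems, let $\Omega$ be the coarsest on which $K$ acts non-trivially. The stabiliser in $G$ of each $K$-orbit $\Delta\subseteq\Omega$ is primitive on $\Delta$, and every conjugate of $y$ acts non-trivially on some $\Delta$. By Lemma \ref{cliff}(a),
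\begin{equation}\label{noset}
\text{no subset of $\Delta$ has trivial stabiliser in $K^\Delta$,}
\end{equation}
since otherwise the union of such subsets would be the support of a character fixed by no conjugate of $y$. In particular $K^\Delta$ is not a $p$-group, as it would then be regular.

\begin{proposition}\label{pgroup}
If $yM\in O_p(G/M)$, then $y$ induces an inner automorphism on $M$.
\end{proposition}

\begin{proof}
By the above, $K$ acts trivially on $\Omega_0$. Let $M$ be non-abelian, and suppose that $y$ induces an outer automorphism on a factor $T$. Apply Lemma \ref{outer}(a) to the image of $N_G(T)$ in $\Out(T)$, and transport a character of the resulting orbit to every factor. No conjugate of the product is fixed by $y$, a contradiction.

Let $M$ be abelian, and work in $G/C_G(M)$. Suppose that $y\neq1$. Then $K$ is a normal $p$-subgroup, and $p=2$ by Theorem \ref{quoted}(d). The groups $K^{W_i}$ have no regular orbits, so Lemma \ref{two} gives anticommuting involutions $t_i,t_i'$ generating vector stabilisers in $K^{W_i}$. Inside $GL(V)$ put $F=\prod\langle t_i,t_i'\rangle$ and $Z=Z(F)$. Let $\lambda$ be the product of the signs of the components, a $G$-invariant character of $Z$. Then $\lambda([a,b])$ defines a symplectic form on $F/Z$.

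We claim that the conjugates of $y$ in $F$ span a totally isotropic subspace $\Lambda$. If not, we may assume that $[y,b]\in Z$ and $\lambda([y,b])=-1$ for some $b\in K$. Factor out the kernel of $\lambda$ on $Z\cap K$, so that $z=[y,b]$ is a central involution. The elements $b\in K$ with $[y,b]=z$ form a coset of $C_K(y)$ that is invariant under the $2'$-part of $x$. By coprime action, one of them commutes with that $2'$-part. Then $x^b=xz$, so $x$ is a zero of every irreducible character not having $z$ in its kernel. This proves the claim.

Choose a maximal set $I$ of indices with $\Lambda\cap\langle t_iZ:i\in I\rangle=0$. Put $u_i=t_i$ for $i\in I$, and $u_i=t_i'$ otherwise. For $j\notin I$, the space $\Lambda$ contains $t_jZ$ plus a combination of the $t_iZ$ with $i\in I$. By isotropy, $\Lambda$ meets the span of all the $u_iZ$ trivially. So a vector whose $i$th component has stabiliser $\langle u_i\rangle$ for each $i$ is fixed by no conjugate of $y$. This contradicts Lemma \ref{cliff}(a).
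\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We shall prove the following statement.
\begin{itemize}
\item[(I)] For every prime $p$, the element $x_p$ induces an inner automorphism on each chief factor of $G$ that is not a $p$-group.
\end{itemize}
This implies the theorem. Indeed, $\overline N=N/O_p(N)$ then centralises the chief factors of $G$ within the $p'$-group $F(\overline N)$. Being generated by $p$-elements, it centralises $F(\overline N)$. It also induces inner automorphisms on $E(\overline N)$, so $\overline N=F^*(\overline N)$, and hence $\overline N=E(\overline N)$. By (I), $x$ induces inner automorphisms on all non-abelian chief factors. Lemmas \ref{cliff}(b) and \ref{adm} show that the non-trivial projections of $x_p$ to the simple factors of $\overline N/Z(\overline N)$ are admissible. As $Z(\overline N)$ is a $p'$-group, $x_p^{\,p}\in O_p(N)$.

Let $G$ be a counterexample to (I) of least order, with prime $p$, and put $y=x_p$. The offending chief factor is the unique minimal normal subgroup $M$ of $G$, and the theorem holds in $H=G/M$. From now on $N$ is the normal closure of $yM$ in $H$, $Q=O_p(N)$, and $R_0$ is the soluble radical of $N$. By Proposition \ref{pgroup}, $N\neq Q$, so $p\leq3$.

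Let $S_1,\dots,S_m$ be an $H$-orbit, to be chosen later, on the simple factors of $N/R_0$. Write $S_j\cong S$, and let $\pi=(\pi_j)\colon N\to\prod S_j$ be the projection. Let $L_j$ be the last derived term of the preimage of $S_j$, and put $L=L_1\cdots L_m$ and $R=L\cap R_0$. Let $\C$ be the class of a non-trivial $\pi_j(y)$, with $k$ as large as possible if $S$ is alternating. For every conjugate $g$ of $y$, all the $\pi_j(g)$ lie in $\C^*$ and at least one lies in $\C$.

By Lemmas \ref{cliff}(a) and \ref{block}, each of the following situations is contradictory.
\begin{itemize}
\item[(C1)] Some character of $M$ is fixed by no conjugate of $y$.
\item[(C2)] A linear character $\nu$ of a normal subgroup has inertia group $I$, and $I/\ker\nu$ has normal subgroups $Z\leq J$ as in Lemma \ref{block}, for an extension of $\nu$ to $Z$. The map $\pi$ identifies $J/Z$ with a product of good subgroups $Y_j\leq S_j$. For each conjugate $g\in I$ of $y$, every $\pi_j(g)$ that lies in $\C$ lies in $Y_j$.
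\item[(C3)] Some $\theta\in\Irr(M)$ extends to $G_\theta$, and $\pi(N_\theta)$ is a product of good subgroups $Y_j\leq S_j$.
\end{itemize}
For (C3), Gallagher's theorem shows that every irreducible character of $H_\theta$ is non-zero on a conjugate of $x$, and we apply Lemma \ref{block} to $H_\theta/(N_\theta\cap\ker\pi)$ with $Z=1$. For the same reason, (C2) may be applied inside $H_\theta$ whenever $\theta$ extends to $G_\theta$.

\step{1} \emph{If $M$ is abelian and $L$ acts non-trivially on it, then $[Q,L]\neq1$.}

Otherwise the $L_j$ are components of $H$, and each conjugate $g$ of $y$ acts on $V$ as $lb$, where $l\in L$ and $b$ centralises $L$. Choose an irreducible $L$-submodule $U$ in each homogeneous component of $V$. These modules are conjugate under $H$, and each $L_j$ acts non-trivially on one of them. Let $v$ be a sum of non-zero vectors $u\in U$, one for each $U$. If $g=lb$ fixes $v$, then it fixes each $u$. So $b$ stabilises $U$ and acts there as a scalar of $\operatorname{End}_L(U)$, and $u$ is an eigenvector of $l$.

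Thus Lemma \ref{eigen} yields (C1) unless one of its exceptions occurs. In case (a) of that lemma we get (C1) by choosing pure tensors, because a $3$-cycle of $A_7$ fixes no non-zero vector of $\F_2^4$. So $t=1$, and $M$ is the direct product of the groups $M_j=[M,L_j]$.

Let $B_j$ be the last derived term of the preimage of $L_j$ in $G$. Then $B_j/M_j$ is a quasisimple cover of $S$, so it has cyclic centre. Hence $L$ acts trivially on $(B_j\cap M)/M_j$, and $B_j\cap M=M_j$. It follows that the $B_j$ commute. The centre of their product is normal in $G$ and meets $M$ trivially, so it is trivial. Therefore $\prod B_j$ and $\prod L_j$ are direct products, and $Z(B_j)=1$.

Lemma \ref{cliff}(b) now applies to $L$. The spin characters of $2.A_n$ vanish over elements with two $2$-cycles, and the tables of $2.A_7$ and $3.A_7$ have zeros over every non-trivial element of $A_7$. So case (b) of Lemma \ref{eigen} is excluded, and we are in case (c). If $r$ is odd, then $L_j=S_j$; for $p=3$ this follows from $Z(B_j)=1$.

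For $S=A_n$, choose $u_j\in\Irr(M_j)$ and $Y_j$ by Lemma \ref{natural}. For $S=M_{24}$, let $u_j$ be the characteristic vector of a $3$-set. It and its line have stabiliser $Y_j=L_3(4){:}S_3$, which has a character of $2$-defect zero, of degree $128$. To obtain (C2) for $\nu=\prod u_j$, it remains to extend $u_j$ to the preimage of $Y_j$ in $B_j$. The obstruction is an element of $r$-power order in the Schur multiplier of $Y_j$, so it vanishes if $r\geq5$.

Let $r=3$. For $L_3(4){:}S_3$ the multiplier has trivial $3$-part, because the field automorphism inverts the centre of $SL_3(4)$. For $n=7$ the natural module lies outside the principal $3$-block, so $B_j$ splits over $M_j$. For $n\geq11$ there are at most three level sets. The $3$-part of the multiplier of $\prod\Alt(\Gamma_i)$ comes from sets of size $6$ or $7$ and from pairs of sets of sizes $3$ or $4$. Each such summand is inverted by an element of $Y_j$, so the multiplier of $Y_j$ has trivial $3$-part.

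Let $r=2$, so $p=3$. Here $L_j$ may be $2.A_n$, and we replace $M_j$ by the preimage $C_j$ of $Z(L_j)$. This group is elementary abelian, since its squares lie in $C_{M_j}(B_j)=1$. Let $\mathcal E$ be the module of even subsets of $\{1,\dots,n\}$. For odd $n$ the natural module is $\mathcal E$ and has no non-split extension by the trivial module; for even $n$, the only one is $\mathcal E$. So the natural map $\mathcal E\to\Irr(M_j)$ lifts to $\Irr(C_j)$, and we replace $u_j$ by the image of a corresponding even subset.

The $2$-part of the multiplier of $Y_j$ is detected on the four-groups $X\leq\Alt(\Gamma)$, where $\Gamma$ is a $4$-subset of a level set. The obstruction for $X$ is an additive map $C_{\mathcal E}(X)\to H^2(X,\mathbb C^\times)$, invariant under the alternating group on the complement of $\Gamma$. It vanishes on the even subsets of that complement, which are sums of commutators. It vanishes on $\Gamma$, which is a norm for $X$. These vectors span $C_{\mathcal E}(X)$, so the obstruction is zero. We have reached (C2), and Step 1 is proved.

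\medskip
If $M$ is abelian, then $y$ acts non-trivially on it, so Step 1 gives $Q\neq1$. By the Frattini argument and the uniqueness of $M$, the group $G$ then splits over $M$ and $C_G(M)=M$. So every $v\in V$ extends to $G_v$, and $[Q,L]\neq1$ for every choice of $L$.

\step{2} \emph{$N$ acts non-trivially on $\Omega_0$.}

Suppose not. If $M$ is non-abelian, then $N$ embeds in a product of outer automorphism groups of simple groups, which is soluble. So $M$ is abelian. Fix any $L$, and let $E$ be the group induced by $[Q,L]$ on a summand $W=W_i$. Then $E=[E,L]\neq1$.

By primitivity, the characteristic abelian subgroups of $E$ are cyclic. So they are centralised by $L$, and are central in $E$. Hence $E$ is extraspecial, or the central product of an extraspecial group with $C_4$. Write $|E/Z(E)|=p^{2d}$. Again by primitivity, the subspaces of $E/Z(E)$ invariant under the stabiliser of $W$ are non-degenerate. So $E/Z(E)$ is a completely reducible $L$-module without trivial constituents, and $Q$ acts trivially on it. Each $L_j$ acts non-trivially on $E/Z(E)$ for some $i$, and therefore so does each conjugate of $y$. To get (C1), it suffices to find a vector of $W$ fixed by no conjugate $g$ of $y$ that acts non-trivially on $E/Z(E)$.

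Let $W_0\leq W$ be an irreducible $E$-submodule, with endomorphism field $\F_q$. Then $|W_0|=q^{p^d}$ and $q>p$. If $g$ fixes a non-zero vector of $W_0$, then it stabilises $W_0$. Some commutator $[g,e]$ with $e\in E$ is non-central in $E$, so it fixes at most $|W_0|^{1/p}$ vectors. Hence $g$ fixes at most $|W_0|^{(p+1)/2p}$ vectors. A given action on $E/Z(E)$ arises from at most $(q-1)|E|/p$ linear maps of $W_0$. If the elements $g$ induce $s$ different maps on $E/Z(E)$, it is therefore enough that
\begin{equation}\label{extra}
s\,(q-1)\,|E|/p<q^{\,p^{d-1}(p-1)/2}.
\end{equation}
Since $s<|Sp_{2d}(p)|<p^{2d^2+d}$, this holds if $p=2$ and $d\geq9$, and if $p=3$ and $d\geq5$.

If $L$ is irreducible on $E/Z(E)$, then its centraliser acts there as scalars of $p'$-order. The action of $g$ is then determined by $\pi_j(g)$ for those $L_j$ that act non-trivially. If $p=3$ and $d\leq4$, the tables show that $E/Z(E)$ is irreducible for a single cover of $A_7$ and that $d\geq3$. So $s\leq70$ and \eqref{extra} holds.

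Let $p=2$ and $d\leq8$. Take a chief factor $A=[Q,L]/K_0$ of $H$ and an irreducible $L$-submodule $U$ of $\Irr(A)$. It is non-trivial. Suppose that only one $L_j$ acts on $U$, and that $(S,\dim U)$ is one of
\[(A_7,4),\quad(A_7,6),\quad(A_{11},10),\quad(A_{13},12).\]
In a conjugate of $U$ on which $L_j$ acts, choose $u_j$ with stabiliser $Y_j=L_3(2)$, $A_6$, $A_{10}$ or $A_{12}$, respectively. These subgroups are self-normalising and have characters of $2$-defect zero. Put $\nu=\prod u_j$. The group $L_\nu$ centralises $R/[Q,L]$ and $[Q,L]/\ker\nu$. So, modulo $\ker\nu$, the group $J=L_\nu^\infty[Q,L]$ is a central extension of $\prod Y_j$. As $\nu$ has order $2$, we obtain (C2).

Thus $U$ is none of these modules. Its dual is a constituent of $E/Z(E)$ for some $i$. The other non-trivial irreducible $\F_2L$-modules of dimension at most $16$ are:
\begin{itemize}
\item those of dimensions $10$ and $11$ for $M_{22}$ and $M_{24}$, which are not self-dual and so cannot occur;
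\item those of dimension $12$ for $3.A_7$ and $3.M_{22}$;
\item those of dimension $14$ for $A_7$ and $A_{16}$, and of dimension $16$ for $A_{18}$ and $A_7\times A_7$.
\end{itemize}
There is no room for a further constituent, so $E/Z(E)$ is irreducible. Either $d=6$ and $s\leq1155$, or $d\geq7$ and $s<10^7$. In both cases \eqref{extra} holds, and Step 2 is proved.

\medskip
Let $\Omega$ and $\Delta$ be as at the beginning of the section. By \eqref{noset} and Theorem \ref{quoted}(b), either $N^\Delta=A_n$ in its natural action, or $p=2$ and $N^\Delta$ is $2^4{:}A_7$, $M_{22}$ or $M_{24}$. Choose $L$ so that it acts non-trivially on $\Delta$. For each $j$, fix an $N$-orbit $\Delta_j\subseteq\Omega$ on which $L_j$ acts non-trivially. Then $L_i$ acts trivially on $\Delta_j$ for $i\neq j$. All characters of $M$ below will have their support in $\bigcup\Delta_j$.

For $\omega\in\Delta_j$, the group $L_\omega/O_p(L_\omega)$ is perfect. So if $L_\omega$ induces a soluble group on $\W_\omega$, then it induces a $p$-group, and the $L_i$ with $i\neq j$ act trivially on $\W_\omega$.

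\step{3} \emph{$N^\Delta=A_n$.}

Otherwise $N_\omega$ has only two orbits on $\W_\omega$, since a $3$-colouring with trivial stabiliser would give (C1). Hence $M$ is abelian, and by Theorem \ref{quoted}(c), $L_\omega$ induces a $2$-group on $\W_\omega$. Choose $v$ whose support meets each $\Delta_j$ in two points for $2^4{:}A_7$, and in one point for $M_{22}$ and $M_{24}$. The stabiliser of that subset in $L_j$ has image $Y_j=L_3(2)$, $L_3(4)$ or $M_{23}$ in $S_j$, and its last derived term fixes $v$. So $\pi(N_v)=\prod Y_j$. Each $Y_j$ has a character of $2$-defect zero, and we have (C3).

\step{4} \emph{$L_\omega$ does not induce a $p$-group on $\W_\omega$, and $M$ is abelian.}

Suppose that it does induce a $p$-group. Let $X_j\leq L_j$ be minimal subject to inducing $A_n$ on $\Delta_j$. Then $X_j$ is perfect. By Lemma \ref{wreath} and minimality, $(X_j)_\omega$ acts trivially on $\W_\omega$ for $\omega\in\Delta_j$. We may thus identify these sets $\W_\omega$ with one another so that $X_j$ just permutes coordinates.

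By Lemma \ref{sums}, partition $\Delta_j$ into sets $\Gamma_0,\Gamma_1$ whose sizes are those of $3$-cores if $p=3$. If $p=2$, partition it into sets $\Gamma_0,\Gamma_1,\Gamma_2$ of triangular sizes, with $\Gamma_0$ largest and $|\Gamma_2|<|\Gamma_0|$. The group $Y_j=A_n\cap\prod\Sym(\Gamma_i)$ is good.

If $M$ is non-abelian, let $\varphi_0=1,\varphi_1,\varphi_2$ be as in Lemma \ref{outer}(b). Choose $\theta$ constant on each $\Gamma_i$, with a product of copies of $\varphi_i$ as its value. Tensor induction extends $\theta$ to its inertia group in $\Aut(M)$. Also $\pi(N_\theta)=\prod Y_j$, so we have (C3).

If $M$ is abelian, choose $v$ constant and non-zero on $\Gamma_1$, and zero on the rest of $\Delta_j$. For $p=3$ this again gives (C3). For $p=2$ we separate $\Gamma_0$ from $\Gamma_2$ by a character of $R_v$. As $L_j$ is not a component, $L_\omega$ acts non-trivially on $\W_\omega$. Choose linear characters $\mu_\omega$ of order $2$ of the induced groups, for $\omega\in\bigcup\Delta_j$, so that $L$ permutes them. Let $\nu\in\Irr(R_v)$ be the product of the $\mu_\omega$ with $\omega$ in the sets $\Gamma_2$, and put $I=(H_v)_\nu$ and $J=I\cap L$.

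The subgroups $X_j$ show that $\pi(J)\geq\prod Y_j$. Conversely, consider the commutators of $R\cap L_j$ with elements of $X_j$ that induce $3$-cycles on $\Gamma_0\cup\Gamma_2$. They fix $v$. By Lemma \ref{wreath}, for any two points $\alpha,\beta\in\Gamma_0\cup\Gamma_2$ they include an element on which only $\mu_\alpha$ and $\mu_\beta$ are non-trivial. Such an element lies in $\ker\nu$ exactly when $\alpha$ and $\beta$ belong to the same part. So $J$ preserves the partition, and $\pi(J)=\prod Y_j$. An element of $I\cap N$ stabilises $\Gamma_1$ and normalises $Y_j$, so it also stabilises $\Gamma_0$ and $\Gamma_2$. This is (C2) in $H_v$, with $Z=R_v/\ker\nu$.

This proves the first assertion. Suppose that $M$ is non-abelian, and let $b$ be the number of simple factors in $\omega$. If $b\geq n-1$, we can give the points of $\Delta_j$ characters with different numbers of non-trivial components, and (C1) follows. If $b<n-1$, then $L_\omega$ induces a soluble group on these factors, and hence on $\W_\omega$. This contradicts the first assertion.

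\step{5} \emph{The final contradiction.}

Let $\omega\in\Delta_j$. The simple factors of $L_\omega/R$ are $(S_j)_\omega\cong A_{n-1}$ and the $S_i$ with $i\neq j$. By Step 4, some element of order $5$ whose image lies in one of these factors, say $S'$, acts non-trivially on $\W_\omega$. By Lemma \ref{five} and Sylow's theorem, it moves some $R_0$-orbit $o$ on $\W_\omega$. Let $T<S'$ be the stabiliser of $o$, and let $f(j)$ be the index with $S'\leq S_{f(j)}$. We make these choices for the various $j$ conjugate under $H$.

Let $\mathcal O$ be the orbit of $o$ under $X=S_jS_{f(j)}$. It has $s\geq|S':T|$ members over each point of $\Delta_j$. We shall choose a \emph{section}, that is, one member over each point, for every $j$, so that no conjugate of $y$ stabilises all the sections. A vector with components in the chosen $R_0$-orbits then gives (C1).

Let $g$ be a conjugate of $y$ with $\pi_j(g)\in\C$ that stabilises a section. Modulo $R_0$, write $g=lb$ with $l\in X$ and $b$ centralising $X$. The action of $b$ on $\mathcal O$ is determined by $l$ and by the value of the section at one fixed point of $\pi_j(g)$. Hence each $l$ accounts for at most $s^{n-\kappa}$ sections, where $\kappa=(p-1)k$. So we are done if
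\begin{equation}\label{sect}
s^\kappa>c\ \text{ when } f(j)=j,\qquad s^\kappa>cc^*\ \text{ when } f(j)\neq j.
\end{equation}
This holds if $T=1$. Otherwise let $T^*$ be a maximal subgroup of $S'$ containing $N_{S'}(T)$. If $n\geq11$ and $T^*$ is transitive in the natural action of $S'$, then \eqref{sect} follows from Theorem \ref{quoted}(e) and the bounds on $k$. For $S'=A_{11}$ and $A_{13}$ we use here the exact minimal indices, $2520$ and $554400$.

In the remaining cases, label each member of $\mathcal O$ by the conjugate of $T^*$ corresponding to its stabiliser. Every labelling of $\Delta_j$ comes from a section. If $g$ stabilises the section, then its projection $l$ preserves the labelling, because $b$ does not change stabilisers.

Suppose that $n=7$ and $T^*$ is transitive. If $S'=A_6$, there are at least $6$ labels at each point, and an element of $\C\cap S'$ fixes at most a third of them. The proportion of labellings preserved by some element of $\C$ is at most $105\cdot6^{-2}\cdot3^{-3}<1$. If $S'=A_7$, there are $15$ labels, and an element of $\C$ fixes at most $3$. The proportion is then at most $105\cdot15^{-2}(1+105\cdot5^{-3})<1$.

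Finally suppose that $T^*$ is intransitive. The labels at $\omega$ are then the $\ell$-subsets of $\Delta_{f(j)}\setminus\{\omega\}$, for some $\ell\leq n/2$. If $\ell\geq2$, identify the sets $\Delta_i$ with $\mathbb Z/n$ and give $\omega$ the label $\{\omega+1,\dots,\omega+\ell\}$. Two labels meet in $\ell-1$ points exactly when the corresponding points are consecutive. So $\pi_j(g)$ is a symmetry of an $n$-gon with at least three fixed points, and is trivial.

If $\ell=1$, take as labellings bijections $\Delta_j\to\Delta_{f(j)}$ whose composite around each cycle of $f$ is an $n$-cycle. These bijections intertwine $\pi_j(g)$ and $\pi_{f(j)}(g)$. For $j$ on a cycle of $f$, the element $\pi_j(g)$ commutes with an $n$-cycle and has a fixed point, so it is trivial. Hence all the $\pi_j(g)$ are trivial, which is impossible for a conjugate $g$ of $y$.

We have obtained (C1) in every case. This proves (I) and the theorem.
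\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $N$ be the normal closure of $x_p$. As $O_p(N)\leq F(G)$, Theorem \ref{B} shows that $NF(G)/F(G)$ is a product of components of $G/F(G)$. It also shows that $x_2^{\,2}$, $x_3^{\,3}$ and all $x_p$ with $p\geq5$ lie in $F(G)$. Since $x$ is the product of its commuting $p$-parts, the result follows.
\end{proof}

\section{A consequence for Sylow subgroups}

\begin{proof}[Proof of Corollary \ref{Cor}]
Since $O_p(N)=N\cap O_p(G)$, we may assume that $O_p(G)=1$. In (1), Theorem \ref{B} places $O^{p'}(N)$ in a product of components of $G$ of the stated types. It is subnormal in that product and generated by $p$-elements, so it is itself a product of some of these components.

In (2), suppose that $P\neq1$. By (1), $N$ contains such a component, with simple quotient $S$, and all its $p$-elements are non-vanishing in $G$. By Lemmas \ref{cliff}(b) and \ref{adm}, every non-trivial $p$-element of $S$ lies in an admissible class. But $S$ contains an element of order $4$ if $p=2$, and a $3$-element with at most two fixed points if $p=3$. This contradiction shows that $P=1$.
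\end{proof}

\end{document}
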